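\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the MHD equations with magnetic diffusion]
{A Short Proof of Global Regularity for the 2D MHD Equations with only Magnetic Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Wu and Yuan, and independently Jiu and Zhao, proved that the 2D incompressible
magnetohydrodynamics (MHD) equations with no viscosity and with magnetic diffusion $(-\Delta)^\beta$
are globally regular when $\beta>1$. We give a short proof of this theorem. The energy identity
leads directly to an inequality $X\le KX^\theta$, $\theta<1$, for a norm $X$ of the gradient of
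the current, and this bounds the vorticity. The $H^1$-estimate on which the earlier proofs are built
is not needed, and neither is any other intermediate regularity estimate.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\p_t u + u\cdot\nabla u = -\nabla p + b\cdot\nabla b,\\
\p_t b + u\cdot\nabla b + (-\Delta)^\beta b = b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\\
(u,b)|_{t=0}=(u_0,b_0)
\end{cases}
\end{equation}
in $\R^2$, where $(-\Delta)^\beta$ is the Fourier multiplier with symbol $|\xi|^{2\beta}$.
For $\beta=1$ it describes an inviscid, resistive fluid with velocity $u$, pressure $p$ and
magnetic field $b$. The vorticity and the current are $\om=\nabla\times u=\p_1u_2-\p_2u_1$ and
$j=\nabla\times b$.

\vskip .1in
Our aim is a simple proof of the following theorem.

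\begin{thm}\label{main}
Let $\beta>1$ and $s>2$, and let $u_0,b_0\in H^s(\R^2)$ be divergence-free. Then \eqref{MHD} has a
global solution such that, for every $T>0$,
$$
(u,b)\in L^\infty(0,T;H^s),\qquad \nabla j\in L^2(0,T;L^\infty)\subset L^1(0,T;L^\infty).
$$
It is the only solution in $L^\infty(0,T;H^s)$.
\end{thm}

This contains the main theorem of Cao, Wu and Yuan \cite{CWY}, which assumes in addition that
$\nabla j_0\in L^\infty$. That assumption is already absent from \cite{JZ} (for $s>\max\{2,\beta\}$)
and from \cite{Ye}. What we contribute is the proof.

\vskip .1in
We first recall the earlier work. For $\beta\ge1$ there is a global $H^1$-bound \cite{CW,LZ}.
Global regularity was obtained for $\beta>2$ in \cite{TYZ}, for $\beta>\frac32$ in
\cite{JZ0,Yam,YB}, and for $\beta>1$ in \cite{CWY} and \cite{JZ}. It was then extended to diffusion
that is only logarithmically stronger than $-\Delta$ by Ag\'elas \cite{Ag} and Ye \cite{Ye}, and to
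directional diffusion by Dong, Li and Wu \cite{DLW}. To our knowledge the case $\beta=1$ is open.

\vskip .1in
The proofs in \cite{CWY,DLW,JZ,Ye} all start from the $H^1$-bound and raise the regularity in stages.
In \cite{CWY} the stages are $L^q$-bounds for $(\om,j)$, a Besov bound for $j$, and an iteration in $q$.
In \cite{JZ} they are a higher Sobolev bound for $j$, followed by $L^p$-bounds for $\nabla b$, for $\om$
and for a fractional derivative of $\nabla j$. The most direct argument we know, and the closest to ours,
is that of \cite{Ye}. It establishes in turn $(u,b)\in L^\infty_tH^1$, $b\in L^\infty_tL^\infty$ and
$j\in L^2_tL^\infty$, and then bounds $\om$ and $\nabla j$ together by Gronwall's inequality.

\vskip .1in
All these stages, including the $H^1$-bound, can be skipped. With $u\times b=u_1b_2-u_2b_1$ and
$\nabla^\perp=(-\p_2,\p_1)$, incompressibility gives
$b\cdot\nabla u-u\cdot\nabla b=-\nabla^\perp(u\times b)$. The curl of \eqref{MHD} is therefore
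\begin{equation}\label{vj}
\p_t\om+u\cdot\nabla\om=b\cdot\nabla j,\qquad\quad
\p_tj+(-\Delta)^\beta j=-\Delta(u\times b).
\end{equation}
Put $X=1+\|\nabla j\|_{L^2_tL^\infty}$. The energy identity controls $u$ in $L^\infty_tL^2$ and $b$ in
$L^2_tL^\infty$, so the first equation gives $\|\om\|_{L^\infty}\lesssim X$. Since $\beta>1$, the second
equation bounds $X$ by a H\"older seminorm of $u\times b$ of some order $\gamma<1$. By interpolation with
the energy bounds, this seminorm is at most of size $X^{(1+\gamma)/2}$. Thus
$$
X\lesssim X^{\frac{1+\gamma}2},
$$
and $X$ is bounded. As Gronwall's inequality plays no part here, the resulting bound for
$\|\om\|_{L^\infty}$ is polynomial in time and in the size of the data. The argument does not reach
$\beta=1$.

\vskip .1in
Several ingredients are borrowed. The use of the fractional heat kernel and of the norm
$\|\nabla j\|_{L^2_tL^\infty}$ comes from \cite{JZ}. Coupling the transport bound for $\om$ with Duhamel's
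formula for $\nabla j$ in $L^\infty$, and interpolating $u$ between its energy and its vorticity, are both
done in \cite{Ye}. The curl form of the induction equation is classical and is exploited in \cite{DLW}.
The step that we have not found in earlier work is the use of the product estimate of
Lemma \ref{product} to close the argument at the level of the energy.

\vskip .1in
Section \ref{sec2} collects elementary linear estimates, and Section \ref{sec3} proves the bound for
$X$. Section \ref{sec4} contains the standard local existence and continuation arguments, which any proof
of Theorem \ref{main} requires and which we include for completeness. Apart from textbook facts, the only
result quoted without proof is the Kato--Ponce commutator estimate.

\vskip .3in
\section{Functional spaces and linear estimates}\label{sec2}

This section fixes the notation and proves two standard lemmas. We write $\|\cdot\|_q$ for the norm of
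$L^q(\R^2)$ and $L^r_TY$ for $L^r(0,T;Y)$. For $0<\gamma<1$,
$$
[f]_\gamma=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma},\qquad
\|f\|_{C^\gamma}=\|f\|_\infty+[f]_\gamma .
$$
Clearly $[f]_\gamma\le2\|f\|_\infty^{1-\gamma}\|\nabla f\|_\infty^\gamma$, and so
$W^{1,\infty}\hookrightarrow C^\gamma$. Throughout, $\beta>1$ and $s>2$, and $C$ denotes constants that
depend only on $\beta$, $s$ and $\gamma$.

\begin{lemma}\label{elliptic}
Let $0<\gamma<1$, let $v\in H^s$ be divergence-free, and let $w=\nabla\times v$. Then
\begin{align}
\|v\|_{C^\gamma}&\le C\,(\|v\|_2+\|w\|_\infty),\label{ell1}\\
\|v\|_{W^{1,\infty}}&\le C\,(\|v\|_\infty+\|\nabla w\|_\infty).\label{ell2}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta v=\nabla^\perp w$,
\begin{equation}\label{heat}
v=e^{\Delta}v-\int_0^1e^{\sigma\Delta}\nabla^\perp w\,d\sigma .
\end{equation}
The $W^{1,\infty}$-norm of $e^\Delta v$ is at most $C\min\{\|v\|_2,\|v\|_\infty\}$. For $0<\sigma\le1$, the
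Gaussian bounds $\|\nabla^ke^{\sigma\Delta}f\|_\infty\le C\sigma^{-k/2}\|f\|_\infty$, $k=0,1,2$, give
$$
\|e^{\sigma\Delta}\nabla^\perp w\|_{C^\gamma}\le C\sigma^{-\frac{1+\gamma}2}\|w\|_\infty,\qquad
\|e^{\sigma\Delta}\nabla^\perp w\|_{W^{1,\infty}}\le C\sigma^{-\frac12}\|\nabla w\|_\infty .
$$
Both powers of $\sigma$ are integrable on $(0,1)$.
\end{proof}

The second lemma concerns the semigroup $S(t)=e^{-t(-\Delta)^\beta}$.

\begin{lemma}\label{parabolic}
\begin{enumerate}
\item[1)] If $0<\gamma<1$ and $f\in C^\gamma\cap L^2$, then
\begin{equation}\label{par1}
\|\nabla\Delta S(t)f\|_\infty\le C\,t^{-\frac{3-\gamma}{2\beta}}\,[f]_\gamma .
\end{equation}
\item[2)] If $f(t)=S(t)f_0+\int_0^tS(t-\tau)g(\tau)\,d\tau$, then
\begin{equation}\label{par2}
\|f\|_{L^2_TH^{s+\beta}}\le C(1+T)\big(\|f_0\|_{H^s}+\|g\|_{L^2_TH^{s-\beta}}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
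1) Let $\widehat G(\xi)=-i\xi|\xi|^2e^{-|\xi|^{2\beta}}$. Then $\widehat G\in H^2$, that is,
$(1+|y|^2)G\in L^2$. Because $\gamma<1$, the Cauchy--Schwarz inequality gives $(1+|y|^\gamma)G\in L^1$.
Moreover $\int G=\widehat G(0)=0$. Hence, with $\rho=t^{1/(2\beta)}$,
$$
|\nabla\Delta S(t)f(x)|=\rho^{-3}\Big|\int G(y)\big(f(x-\rho y)-f(x)\big)\,dy\Big|
\le C\rho^{\gamma-3}[f]_\gamma .
$$

2) We have $\int_0^Te^{-t|\xi|^{2\beta}}dt\le C(1+T)(1+|\xi|^2)^{-\beta}$. Apply Young's convolution
inequality in $t$ for each fixed $\xi$, and then Plancherel's theorem.
\end{proof}

\vskip .3in
\section{Global $L^2_tL^\infty$-bound for $\nabla j$}\label{sec3}

This section contains the main estimate. By a \emph{solution on} $[0,T]$ we mean a divergence-free pair
$(u,b)\in L^\infty_TH^s\cap C([0,T];L^2)$ that satisfies \eqref{MHD} in the sense of distributions.
(Continuity in $L^2$ follows from the equations and the $H^s$-bound.) The letter $K$ stands for
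constants of the form
$$
K=C\big(1+T+\|(u_0,b_0)\|_{H^s}\big)^N,
$$
where $C$ and $N$ depend only on $\beta$ and $s$ and may change from line to line.

\begin{prop}\label{key}
Every solution on $[0,T]$ satisfies
$$
\|\nabla j\|_{L^2_TL^\infty}+\|\om\|_{L^\infty_TL^\infty}\le K .
$$
\end{prop}

The proof uses the energy bound and one product estimate.

\begin{lemma}\label{energy}
Every solution on $[0,T]$ has $b\in L^2_TH^{s+\beta}$ and satisfies
\begin{equation}\label{en}
\|u\|_{L^\infty_TL^2}+\|b\|_{L^2_TL^\infty}\le K .
\end{equation}
\end{lemma}

\begin{proof}
As $H^{s-1}$ is an algebra, $b\cdot\nabla u-u\cdot\nabla b\in L^\infty_TH^{s-1}\subset L^2_TH^{s-\beta}$.
So $b\in L^2_TH^{s+\beta}$ by \eqref{par2}. We may therefore test \eqref{MHD} with $(u,b)$, which gives
$$
\|(u,b)(t)\|_2^2+2\int_0^t\|(-\Delta)^{\beta/2}b\|_2^2\,d\tau=\|(u_0,b_0)\|_2^2 .
$$
Since $H^\beta\hookrightarrow L^\infty$ for $\beta>1$, \eqref{en} follows.
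\end{proof}

\begin{lemma}\label{product}
Let $0<\gamma<1$ and let $u,b\in H^s$ be divergence-free, with curls $\om$ and $j$. For every $\lambda>0$,
\begin{equation}\label{prod}
[u\times b]_\gamma\le C\lambda^{\frac{1+\gamma}2}
\Big(\|u\|_2+\frac{\|\om\|_\infty}{\lambda}\Big)\Big(\|b\|_\infty+\frac{\|\nabla j\|_\infty}{\lambda}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=1$, use $[u\times b]_\gamma\le\|u\|_{C^\gamma}\|b\|_{C^\gamma}$, with \eqref{ell1} for $u$ and
\eqref{ell2} for $b$. Applied to $u(r\,\cdot)$ and $b(r\,\cdot)$, this case reads
$$
r^\gamma[u\times b]_\gamma\le C\big(r^{-1}\|u\|_2+r\|\om\|_\infty\big)
\big(\|b\|_\infty+r^2\|\nabla j\|_\infty\big).
$$
Take $r=\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\gamma\in(0,1)$ with $3-\gamma<2\beta$, for instance $\gamma=1/\beta$, and set
$$
X=1+\|\nabla j\|_{L^2_TL^\infty}.
$$
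This number is finite, because $b\in L^2_TH^{s+\beta}$ and $s+\beta>3$.

The field $u$ is Lipschitz in $x$, so we can integrate the first equation of \eqref{vj} along particle
paths. By \eqref{en},
\begin{equation}\label{omX}
\|\om\|_{L^\infty_TL^\infty}\le\|\om_0\|_\infty+\|b\|_{L^2_TL^\infty}\|\nabla j\|_{L^2_TL^\infty}\le KX .
\end{equation}
Now take $\lambda=X$ in \eqref{prod}. By \eqref{en} and \eqref{omX}, the first bracket is at most $K$ in
$L^\infty(0,T)$. By \eqref{en} and the definition of $X$, the second is at most $K$ in $L^2(0,T)$. Hence
\begin{equation}\label{EX}
\big\|[u\times b]_\gamma\big\|_{L^2(0,T)}\le KX^{\frac{1+\gamma}2}.
\end{equation}
Duhamel's formula for the second equation of \eqref{vj} gives
$$
\nabla j(t)=\nabla S(t)j_0-\int_0^t\nabla\Delta S(t-\tau)\,(u\times b)(\tau)\,d\tau .
$$
By \eqref{par2}, $\|\nabla S(t)j_0\|_{L^2_TL^\infty}\le C\|S(t)b_0\|_{L^2_TH^{s+\beta}}\le K$. To the integral we
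apply \eqref{par1}, Young's convolution inequality in time, and \eqref{EX}. Since $\frac{3-\gamma}{2\beta}<1$
and $X\ge1$, we obtain
$$
X\le K+C\Big(\int_0^Tt^{-\frac{3-\gamma}{2\beta}}\,dt\Big)\big\|[u\times b]_\gamma\big\|_{L^2(0,T)}
\le KX^{\frac{1+\gamma}2}.
$$
Therefore $X\le K^{2/(1-\gamma)}$, and \eqref{omX} gives the bound for $\om$.
\end{proof}

\vskip .3in
\section{Higher regularity and proof of Theorem \ref{main}}\label{sec4}

What remains is the same as for the 2D Euler equations. We follow the classical energy method
(see \cite[Chapter 3]{MB}) and the continuation argument of Beale, Kato and Majda \cite{BKM}, which was
adapted to MHD in \cite{CKS}. Write $z=(u,b)$ and $z_0=(u_0,b_0)$.

\begin{prop}\label{local}
For divergence-free $z_0\in H^s$ there are $T^*\in(0,\infty]$ and a function $z$ on $[0,T^*)$ that is the
unique solution on $[0,T]$ for every $T<T^*$. It satisfies
\begin{equation}\label{Hs}
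\|z(t)\|_{H^s}\le\|z_0\|_{H^s}\exp\Big(C\int_0^t\|\nabla z\|_\infty\,d\tau\Big),\qquad 0\le t<T^* .
\end{equation}
If $T^*<\infty$, then $\|z(t)\|_{H^s}$ is unbounded on $[0,T^*)$.
\end{prop}

\begin{proof}
We use the Kato--Ponce estimate \cite{KP}: with $J=(1-\Delta)^{1/2}$,
\begin{equation}\label{KP}
\|J^s(fg)-fJ^sg\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty\big).
\end{equation}
For $z=(u,b)$ and $\zeta=(v,h)$, put
$$
Lz=(0,(-\Delta)^\beta b),\qquad
B(z,\zeta)=(u\cdot\nabla v-b\cdot\nabla h,\ u\cdot\nabla h-b\cdot\nabla v).
$$
Then $L\ge0$, and $\langle B(z,\zeta),\zeta\rangle_{L^2}=0$ when $z$ is divergence-free. With $\mathbb P$ the
Leray projection acting on each of the two fields, \eqref{MHD} is the case $R=0$ of
\begin{equation}\label{abs}
\p_tz+Lz+\mathbb PB(z,z)=R .
\end{equation}
Let $z,z'\in L^\infty_TH^s$ be divergence-free solutions of \eqref{abs} with right sides $R,R'$ and with
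$b,b'\in L^2_TH^\beta$. Their difference $d=z-z'$ obeys $B(z,z)-B(z',z')=B(z,d)+B(d,z')$, and so
\begin{equation}\label{diff}
\frac12\frac{d}{dt}\|d\|_2^2\le C\|\nabla z'\|_\infty\|d\|_2^2+\|R-R'\|_2\|d\|_2 .
\end{equation}
Together with the first assertion of Lemma \ref{energy}, this proves uniqueness.

For existence, let $P_n$ be the Fourier truncation to $|\xi|\le n$. Solve the ordinary differential equation
$$
\p_tz_n+Lz_n+P_n\mathbb PB(z_n,z_n)=0,\qquad z_n(0)=P_nz_0,
$$
in the space $P_n\mathbb PL^2$. Since $\langle B(z_n,J^sz_n),J^sz_n\rangle_{L^2}=0$, \eqref{KP} gives
\begin{equation}\label{Hsn}
\frac{d}{dt}\|z_n\|_{H^s}^2\le C\|\nabla z_n\|_\infty\|z_n\|_{H^s}^2\le C\|z_n\|_{H^s}^3 .
\end{equation}
Thus, if $\|z_0\|_{H^s}\le M$, then $z_n$ exists and $\|z_n\|_{H^s}\le2M$ on $[0,c/M]$, where $c=c(s)>0$.
On this interval $z_n$ solves \eqref{abs} with $R_n=(I-P_n)\mathbb PB(z_n,z_n)$, and
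$\|R_n\|_2\le Cn^{1-s}M^2$. By \eqref{diff}, $(z_n)$ is a Cauchy sequence in $C([0,c/M];L^2)$, and by
interpolation also in $C([0,c/M];H^{s'})$ for $2<s'<s$. Its limit $z$ is a solution, and
$\nabla z_n\to\nabla z$ uniformly. Integrating the first inequality in \eqref{Hsn} and letting $n\to\infty$,
we get \eqref{Hs} on $[0,c/M]$.

Finally, let $[0,T^*)$ be the maximal interval of existence. By uniqueness, on any compact subinterval $z$
is obtained from finitely many steps of this construction, so \eqref{Hs} holds on $[0,T^*)$. The length
$c/M$ of a step depends only on the $H^s$-bound, which gives the last assertion.
\end{proof}

We also need the logarithmic inequality of \cite{BKM}, in the following form.

\begin{lemma}\label{log}
If $v\in H^s$ is divergence-free and $w=\nabla\times v$, then
$$
\|\nabla v\|_\infty\le C\big(1+\|v\|_2+\|w\|_\infty\log(e+\|v\|_{H^s})\big).
$$
\end{lemma}

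\begin{proof}
Let $\delta=\min\{\frac12,s-2\}$, so that $[w]_\delta\le C\|v\|_{H^s}$. The kernel of
$\nabla^2e^{\sigma\Delta}$ has mean zero, and therefore
$$
\|\nabla^2e^{\sigma\Delta}w\|_\infty\le
C\min\big\{\sigma^{\frac\delta2-1}\|v\|_{H^s},\ \sigma^{-1}\|w\|_\infty\big\}.
$$
Take the gradient of \eqref{heat} and split the integral at $\sigma=(e+\|v\|_{H^s})^{-2/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be the solution of Proposition \ref{local}, and suppose that $T^*<\infty$. The bounds of
Proposition \ref{key} and Lemma \ref{energy} hold on every $[0,T]$ with $T<T^*$, with a single constant $K$
evaluated at $T^*$. By \eqref{ell2} and Lemma \ref{log}, for $t<T^*$,
$$
\int_0^t\|\nabla b\|_\infty\,d\tau\le K,\qquad
\|\nabla u(t)\|_\infty\le K\,Y(t),\qquad Y(t):=\log(e+\|z(t)\|_{H^s}).
$$
Inserting these in \eqref{Hs} gives $Y(t)\le K+K\int_0^tY\,d\tau$. By Gronwall's inequality $Y$ is bounded
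on $[0,T^*)$, contrary to Proposition \ref{local}. Hence $T^*=\infty$. Uniqueness is part of
Proposition \ref{local}, and $\nabla j\in L^2(0,T;L^\infty)$ for every $T$ by Proposition \ref{key}.
\end{proof}

\vskip .3in
\end{document}
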